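\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\N}{N}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{An O'Nan--Scott theorem for regular linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive group of automorphisms of a nontrivial linear space is known to be affine or almost simple if it is transitive on lines or extremely primitive on points. We determine what happens for regular linear spaces when primitivity is the only hypothesis: exactly six of the eight O'Nan--Scott types occur. The two holomorph types are impossible, while the simple diagonal, compound diagonal and twisted wreath types each occur infinitely often.
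\end{abstract}

\maketitle

\section{Introduction}
Groups and geometries are finite throughout. A \emph{linear space} consists of points and of sets of points, called \emph{lines}, such that any two points lie on exactly one line. It is \emph{nontrivial} if there is more than one line and no line has fewer than three points. It is \emph{regular} if the lines have a common size $k$, that is, if it is a Steiner system $S(2,k,v)$.

The O'Nan--Scott theorem, in the form given in \cite{Praeger}, divides primitive groups into eight types: affine (HA), almost simple (AS), product action (PA), simple diagonal (SD), compound diagonal (CD), twisted wreath (TW), holomorph simple (HS) and holomorph compound (HC). The last two consist of the groups with two minimal normal subgroups. A classification of linear spaces with a primitive group usually begins by deciding which types can arise.

Under extra hypotheses, only HA and AS survive. This was proved for flag-transitive groups by Buekenhout, Delandtsheer and Doyen \cite{BDD}, and for line-transitive groups by Camina and Praeger \cite{CP}. Extremely primitive groups also have one of these two types \cite{MPS}, and their actions on regular linear spaces were studied by Guan and Zhou \cite{GZ} and by Lee and Verret \cite{LV}. With primitivity alone, there are results for special numbers of points, such as \cite{GZ2}, but we know of no general restriction. The corresponding problem for generalised quadrangles has received much attention. There, types HC and HS have been excluded \cite{BPP,DF}, and only HA and AS are expected to occur \cite{BE}.

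We settle the problem for regular linear spaces.

\begin{theorem}\label{theo:main}
Let $S$ be a nontrivial regular linear space. If $G\leq\Aut(S)$ is primitive on points, then $G$ has type HA, AS, PA, SD, CD or TW. Conversely, each of these six types occurs for infinitely many $S$.
\end{theorem}

The first assertion follows from the next result, whose proof uses the classification of finite simple groups.

\begin{theorem}\label{theo:hol}
Let $N$ be a direct power of a nonabelian simple group. No nontrivial regular linear space with point set $N$ is invariant under both left and right multiplication.
\end{theorem}

Examples of types HA, AS and PA come from affine spaces, projective spaces and their products. We are not aware of earlier examples of the other three types.

\begin{theorem}\label{theo:examples}
Each of the following primitive groups preserves a nontrivial regular linear space with lines of size $k$:
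\begin{enumerate}
\item $G=\PSU_3(16)\wr\C_m$, of type SD, with $k=8$, for infinitely many primes $m$;
\item $G\wr\Sym_l$, of type CD, with $k=8$, for $G$ as in (1) and all $l\geq2$;
\item $\Alt_5\operatorname{twr}\PSL_2(p)$, of type TW, with $k=18$, for infinitely many primes $p$.
\end{enumerate}
\end{theorem}

To construct these spaces, we sort pairs of points by their stabilisers. This idea underlies the space $\mathcal{LS}(G)$ of \cite{LV}, although our groups do not have the Property $(\star)$ used there. It leads to a series of graphs, each of which must be decomposed into cliques in an invariant way. In Section~\ref{sec:dec}, we do this by choosing one edge from each orbit inside a small random set of vertices and applying a theorem of Keevash \cite{Keevash}. The spaces obtained are therefore not explicit.

\section{Proof of Theorem~\ref{theo:hol}}
Suppose that such a space exists, with lines of size $k$. For $1\neq x\in N$, let $\ell(x)$ be the line through $1$ and $x$. It is invariant under conjugation by $\C_N(x)$.

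\begin{lemma}\label{lemma:lines}
Let $\ell$ be a line through $1$.
\begin{enumerate}
\item If $\ell$ is a subgroup, then it is normalised by every $g$ with $\ell\cap\ell^g\neq1$.
\item If $\ell$ is not a subgroup, then its elements commute, and the $k(k-1)$ quotients $xy^{-1}$ of distinct elements of $\ell$ are all different.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. Suppose that $a\ell=\ell$ with $a\neq1$. For $x\in\ell$, the line $\ell x^{-1}$ contains $1$ and $a$, so it equals $\ell$. Hence $\ell$ is a subgroup. By symmetry, the same holds if $\ell a=\ell$.

Now assume that $\ell$ is not a subgroup. A repeated quotient $xy^{-1}=zw^{-1}$ would give $\ell y^{-1}w=\ell$, which is impossible. Let $x,y\in\ell\setminus\{1\}$ be distinct. The line $x^{-1}\ell$ contains $1$, $x^{-1}$ and $x^{-1}y$, so it is invariant under conjugation by $y$. So is $\ell$. Thus $x^{-1}\ell=(x^y)^{-1}\ell$, and $x^y=x$.
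\end{proof}

If $t$ is an involution, then $\ell(t)$ is a subgroup by (2). Hence $k$ is even and $k\geq4$. Since $k-1$ divides $|N|-1$, it is coprime to $|N|$, and we obtain the following.
\begin{equation}\label{eq:escape}
\parbox{0.85\textwidth}{If $1\neq Y\leq N$ and every prime divisor of $|Y|-1$ divides $|N|$, then $\ell(y)\not\subseteq Y$ for some $1\neq y\in Y$.}
\end{equation}
Until Section~\ref{sec:powers}, we assume that $N=T$ is simple.

\begin{lemma}\label{lemma:test}
Suppose that $\C_T(x)=\langle x\rangle$, and that there is an involution $t$ such that no proper subgroup containing $\C_T(t)$ has order divisible by $|x|$. Then $x$ is not conjugate to $x^{-1}$. Moreover, if $|x|$ is prime, then some prime divisor of $|x|-1$ does not divide $|T|$.
\end{lemma}
\begin{proof}
The normaliser of the subgroup $\ell(t)$ is proper and contains $\C_T(t)$, so $|x|$ does not divide $k$. Hence, if $y$ generates $\langle x\rangle$, then $\ell(y)$ is not a subgroup and so lies in $\langle x\rangle$. The second claim now follows from \eqref{eq:escape}.

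If $x^s=x^{-1}$, then $z\mapsto z^sx$ interchanges $1$ and $x$, so it preserves $\ell(x)$. For a third point $z$ of $\ell(x)$, we get $z^{-1}x\in\ell(x)$. The quotient $z=x(z^{-1}x)^{-1}$ then occurs twice, a contradiction.
\end{proof}

\subsection{Groups excluded by Lemma~\ref{lemma:test}}
Let $T$ be sporadic, or one of ${}^2F_4(2)'$, $\Alt_7$, $\PSp_6(2)$ and $\PSL_6(2)$. Let $r$ be the largest prime dividing $|T|$. By \cite{Atlas,Wilson}, a subgroup of order $r$ is self-centralising, and all prime divisors of $r-1$ divide $|T|$. There is also a suitable involution $t$. For $\mathrm M_{22}$, $\mathrm M_{23}$, $\mathrm M_{24}$ and $\Alt_7$, any $2$-central involution will do. For $\PSL_6(2)$, take one with three Jordan blocks. In the other groups, some involution has a maximal centraliser. This contradicts Lemma~\ref{lemma:test}.

Each group in the following table has a self-centralising cyclic torus $\langle x\rangle$ of the given order, with $x$ conjugate to $x^{-1}$ (see \cite{Wilson}). We list only simple groups not treated above.
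\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\toprule
$T$&$|x|$&$T$&$|x|$\\
\midrule
$\PSp_{2n}(q)$, $q$ even, $n\geq1$&$q^n+1$&${}^2B_2(q)$&$q+\sqrt{2q}+1$\\
$\PSL_2(q)$, $q\geq9$ odd&$(q\pm1)/2$, odd&${}^2G_2(q)$&$q+\sqrt{3q}+1$\\
$G_2(q)$&$q^2-q+1$&${}^2F_4(q)$&$q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$\\
$F_4(q)$, ${}^3D_4(q)$&$q^4-q^2+1$&&\\
\bottomrule
\end{tabular}
\end{center}
If $q$ is even, take $t$ to be $2$-central. Every proper overgroup of a Sylow $2$-subgroup lies in a proper parabolic subgroup, and $|x|$ does not divide the order of such a subgroup. If $q$ is odd, there is a maximal involution centraliser of order not divisible by $|x|$, except in $\PSL_2(9)$, where the maximal overgroups of $\C_T(t)$ have order $24$. Again Lemma~\ref{lemma:test} is contradicted.

\subsection{Alternating groups}
Let $T=\Alt_n$ with $n\geq8$, and let $g$ be a $3$-cycle. Every abelian normal subgroup of $\C_T(g)=\langle g\rangle\times\Alt_{n-3}$ has order at most $3$, so $\ell(g)$ is a subgroup. It is normal in the maximal subgroup $\N_T(\langle g\rangle)$, and has order at least $4$, so it contains $\Alt_{n-3}$. It is then normalised by $\N_T(\langle g'\rangle)$ for a $3$-cycle $g'$ disjoint from $g$, and hence by $T$, a contradiction.

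\subsection{The remaining groups of Lie type}
We are left with $\PSL_n(q)$ and $\PSU_n(q)$ for $n\geq3$, $\PSp_{2n}(q)$ for $q$ odd and $n\geq2$, the orthogonal groups of dimension at least $7$ (with $q$ odd in odd dimension), and types $E_6$, ${}^2E_6$, $E_7$ and $E_8$.

Let $U$ be a Sylow subgroup for the characteristic $p$. Its centre $Z$ is a long root subgroup of order $q$. Put $P=\N_T(Z)$ and $Q=O_p(P)$. We use the following facts \cite[\S\S3--4]{CKS}, \cite[Chapters 2--3]{GLS}.
\begin{itemize}
\item $P$ is parabolic, and $F^*(P)=\C_P(Q/Z)=Q$.
\item If $1\neq g\in Z$, then $\C_T(g)=\C_T(Z)$ and $P=\C_T(g)\N_T(U)$. Distinct conjugates of $Z$ meet trivially.
\item $[y,Q]=Z$ for all $y\in Q\setminus Z$.
\item For $\PSL_n(q)$, the $P$-composition factors of $Q/Z$ have order $q^{n-2}$. In all other cases, $P$ is maximal and irreducible on $Q/Z$.
\end{itemize}

By \eqref{eq:escape}, there is $1\neq g\in Z$ with $A:=\ell(g)\not\subseteq Z$. Suppose that $A$ is not a subgroup. Then $p$ is odd, and $\langle A\rangle$ is an abelian normal subgroup of $\C_T(g)$, so it lies in $Q$. For $y\in A\setminus Z$, there are $u\in Q$ and $1\neq z\in Z$ with $y^u=yz$. Then $y,yz,yz^2\in A$, and the quotient $z$ is repeated. Thus $A$ is a subgroup.

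As $U\leq\C_T(g)\leq\N_T(A)$, the group $\N_T(A)$ lies in a proper parabolic subgroup $P_1\geq P$. We claim that $A\cap Q\not\leq Z$. If $\N_T(A)\not\leq P$, then $A$ contains a conjugate of $g$ in $O_p(P_1)\setminus Z$, and $O_p(P_1)\leq Q$. If $\N_T(A)\leq P$ and $A\cap Q\leq Z$, then $[A,Q]\leq Z$, so $A\leq Q$ and $A\leq Z$, which is false. This proves the claim. It follows that $Z\leq A$, so $P$ normalises $A$.

Suppose that $T$ is neither $\PSL_n(q)$ nor $\PSU_3(q)$. Then $Q\leq A$ and $\N_T(A)=P$. But if $s$ is the simple reflection outside $P$, then $Q\cap Q^s$ contains a nontrivial root element. This contradicts Lemma~\ref{lemma:lines} (1).

If $T=\PSL_n(q)$, then $k\geq q^{n-1}$, and if $T=\PSU_3(q)$, then $k\geq q^3$. Let $x$ have order a primitive prime divisor of $q^n-1$ or $q^6-1$, respectively. One exists as $\PSL_6(2)$ has been excluded. Since $k$ divides $|P_1|$ and $|x|$ does not, $\ell(x)$ is not a subgroup. Hence $k(k-1)<|\C_T(x)|$. But $|\C_T(x)|$ is at most $(q^n-1)/(q-1)$ or $q^2-q+1$, respectively, a contradiction. This completes the simple case.

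\subsection{Direct powers}\label{sec:powers}
Let $N=T_1\times\cdots\times T_m$ with $m\geq2$. We claim that each $T_i$ lies in a line that is a normal subgroup. If $\ell(x)\subseteq T_i$ for all $1\neq x\in T_i$, then $T_i$ is a line by the simple case. Otherwise, some such $\ell(x)$ has an element with nontrivial component in $T_j$, where $j\neq i$. As $\ell(x)$ is invariant under $T_j$, its elements do not commute. So it is a subgroup containing $T_j$, and it is normal by Lemma~\ref{lemma:lines} (1). This proves the claim.

Thus $N=A_1\times\cdots\times A_l$, where the $A_i$ are lines and $l\geq2$. Take involutions $a\in A_1$ and $b\in A_2$. The subgroup $B=\ell(ab)$ meets each $A_i$ trivially. It is normalised by $a$ and by $A_3,\ldots,A_l$, so it centralises them. Hence $B$ embeds in $\C_{A_1}(a)$, contradicting $|B|=|A_1|$. \qed

\section{Invariant clique decompositions}\label{sec:dec}
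Let $G\leq\Sym(\Omega)$. Call $B\subseteq\Omega$ \emph{good} if $B^g=B$ whenever $|B\cap B^g|\geq2$, and say that $B$ \emph{covers} the $G$-orbits of its $2$-subsets. If every orbit on $2$-subsets is covered by exactly one member of a family of good $k$-sets, then the images of these sets are the lines of a $G$-invariant linear space.

For a two-point stabiliser $X$, let $\Gamma_X$ be the graph on the fixed points of $X$ whose edges are the pairs $\{u,v\}$ with $G_{uv}=X$. The group $K_X=\N_G(X)/X$ is semiregular on its arcs, and any element of $G$ taking an edge to an edge normalises $X$. A $K_X$-invariant decomposition of a subgraph of $\Gamma_X$ into $k$-cliques therefore gives good sets covering the corresponding orbits once each.

Now let $K$ be any group that is semiregular on the arcs of a graph $\Gamma$. An edge is reversed by at most one element of $K$, which is an involution. An orbit on edges is \emph{free} if its edges are not reversed. Otherwise it \emph{belongs to} the conjugacy class $\cC$ of the reversing involutions. Let $n_0$ be the number of free orbits and $n_\cC$ the number belonging to $\cC$, so that there are $2n_0+\sum n_\cC$ orbits on arcs.

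\begin{theorem}\label{theo:dec}
Fix an even integer $k\geq4$ and $\gamma>0$, and let $n\to\infty$. Let $K$ be a transitive group on a set $\Delta$ of size $n$, with point stabilisers of order $h=n^{o(1)}$. Let $\Gamma$ be a $K$-invariant graph on $\Delta$ such that $K$ is semiregular on arcs. Suppose that:
\begin{enumerate}
\item each nontrivial element of $K$ has at most $n^{1-\gamma}$ fixed points, each element has at most $n^{1-\gamma}$ square roots, and each vertex has at most $n^{1-\gamma}$ non-neighbours;
\item each involution reverses either no edge or at least $\gamma n$ edges;
\item $k-1$ divides the number of orbits on arcs, and $k/2$ divides $n_0$ and every $n_\cC$.
\end{enumerate}
If $n$ is large, then $\Gamma$ has a $K$-invariant decomposition into $k$-cliques. The stabiliser of each clique has order at most $2$ and is semiregular on it.
\end{theorem}

We need a version of Keevash's theorem that allows a constant relative error. The weight adjustment in its proof is due to Barber, K\"uhn, Lo, Montgomery and Osthus \cite{BKLMO}.

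\begin{lemma}\label{lemma:Keevash}
For each $k\geq3$, there are $\alpha,\varepsilon>0$ and $h_0$ such that the following holds for large $w$. Let $F$ be a graph on $w$ vertices, with all degrees divisible by $k-1$ and number of edges divisible by $\binom k2$. Suppose that, for some $d\geq w^{-\alpha}$, every set $R$ of at most $h_0$ vertices has $(1\pm\varepsilon)d^{|R|}w$ common neighbours. Then $F$ decomposes into $k$-cliques.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.10]{Keevash}, there are $\beta>0$ and $h_1$, depending only on $k$, such that the divisibility conditions suffice under two hypotheses, where $\omega=w^{-\beta}$.

The first is extendability. Whenever some vertices of a graph without isolated vertices have been mapped injectively into $F$, and $s$ vertices and $h_1$ edges remain, there must be at least $\omega w^s$ ways to embed the remainder. For suitable $h_0$ and $\alpha$, this follows by adding one vertex at a time.

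The second is that the $k$-cliques can be given weights between $\omega w^{2-k}$ and $\omega^{-1}w^{2-k}$ with total $1$ on each edge. Put $\kappa=d^{\binom k2-1}w^{k-2}/(k-2)!$. Weighting each clique by $1/\kappa$ gives an edge $e$ total $1-\varepsilon_e$, with $\varepsilon_e=O(\varepsilon)$. On a $(k+2)$-set, the inclusion matrix of $2$-subsets against $k$-subsets is invertible. So each $(k+2)$-clique $J$ containing $e$ has a bounded real weighting $\psi_{e,J}$ of its $k$-subsets with total $1$ on $e$ and $0$ on its other edges. For every $e$, add $\varepsilon_e$ times the average of $\psi_{e,J}$ over $J$. All totals are now $1$. A $k$-clique lies in $O(d^{2k+1}w^2)$ of the $(k+2)$-cliques, and an edge lies in $\Omega(\kappa d^{2k+1}w^2)$ of them. Hence each weight has changed by $O(\varepsilon/\kappa)$, as required.
\end{proof}

We now prove Theorem~\ref{theo:dec}. For pairs of points, $\sim$ means lying in the same $K$-orbit. We first note that
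\begin{equation}\label{eq:iso}
\text{if $a\neq b$, then $\{a,y\}\sim\{b,y\}$ for at most $2hn^{1-\gamma}$ points $y$.}
\end{equation}
Indeed, exactly $h$ elements map $a$ to $b$. Either one of them fixes $y$, or $y=a^g$ for a square root $g$ of one of them. Note also that an orbit on edges has valency at most $2h$, and that $K$ has at most $n^{1-\gamma}$ involutions.

\subsection{Covering the orbits that are not free}
Put $j=k/2$. For each class $\cC$ with $n_\cC>0$, fix $t\in\cC$. The points $x$ for which $\{x,x^t\}$ is an edge form $n_\cC$ regular orbits of $\C_K(t)$, one for each orbit on edges belonging to $\cC$. We call these \emph{cells}. Together they have at least $2\gamma n$ points, and each has size $|\C_K(t)|\geq n^\gamma$.

A \emph{block} is a clique $\{x_1,x_1^t,\ldots,x_j,x_j^t\}$ such that the $x_i$ lie in distinct cells, and the $j(j-1)$ pairs $\{x_i,x_{i'}\}$ and $\{x_i^t,x_{i'}\}$ with $i<i'$ lie in distinct free orbits. A block is good and has stabiliser $\langle t\rangle$. Take a largest family of blocks, over all classes, that covers no orbit twice. It covers $O(n^{1-\gamma})$ orbits. So each point $a$ is joined to all but $o(n)$ points by edges in uncovered free orbits.

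Suppose that some cell for $\cC$ is unused. By (3), at least $j$ are. If the unused cells form at least a proportion $1/(4j^2)$ of the cells for $\cC$, then we can choose a new block one point at a time. At each step, $\Omega(n)$ points lie in available cells and, by \eqref{eq:iso}, only $o(n)$ are unsuitable. This contradicts maximality.

Otherwise, the family has at least $2j$ blocks for $\cC$. Form an array with rows $0,\ldots,j$ as follows. Row $0$ consists of fixed points from $j$ distinct unused cells. For each other row, independently choose a uniformly random block for $\cC$, order its cells at random, and choose an independent uniformly random point in each cell. Label the entries of row $i$ by $\{0,\ldots,j\}\setminus\{i\}$. The entries with a given label, together with their images under $t$, form a candidate block. There are $j+1$ candidates.

With probability at least $2^{-j}$, the chosen blocks are distinct. Entries in different rows are independent, and each random entry is uniform on at least $\gamma n$ points. So, with probability $1-o(1)$, any two entries $x,y$ of one candidate give pairs $\{x,y\}$ and $\{x^t,y\}$ in distinct uncovered free orbits. Next consider pairs arising in this way from two different pairs of entries. Some random entry is involved in just one of them. Conditional on its cell and on all other entries, the probability that they lie in the same orbit is at most $2hn^{-\gamma}=o(1)$. We can therefore replace $j$ blocks by $j+1$, again a contradiction.

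Thus only free orbits remain. Their number is $n_0-(j-1)\sum n_\cC$, which by (3) is divisible by $j$ and by $k-1$, and hence by $\binom k2$. Let $\mathcal R$ be the set of these orbits and $\Gamma'$ their union. Each vertex has at most $n^{1-\gamma+o(1)}$ non-neighbours in $\Gamma'$.

\subsection{Covering the free orbits}
We will find a graph $F$ containing exactly one edge from each orbit in $\mathcal R$ and satisfying Lemma~\ref{lemma:Keevash}. The cliques in a decomposition of $F$ are then good sets with trivial stabiliser, and this finishes the proof.

We use the following bound \cite[Theorem 2.3]{Janson}. If $Y$ is a sum of indicator variables with a dependency graph of maximum degree less than $D$, then
\begin{equation}\label{eq:conc}
\Pr(|Y-\mathbb EY|\geq x)\leq2\exp\left(-\frac{x^2}{4D(\mathbb EY+x)}\right).
\end{equation}
Fix $\eta>0$ sufficiently small in terms of $k$, and put $\mu=hn^{2\eta}$. Select each point of $\Delta$ independently with probability $n^{-1/2+\eta}$. Each orbit in $\mathcal R$ has $nh$ edges and valency $2h$. By \eqref{eq:iso}, \eqref{eq:conc} and a union bound, we may fix an outcome $A$, of size $w=(1+o(1))n^{1/2+\eta}$, with these properties.
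\begin{enumerate}
\item[(a)] Each orbit in $\mathcal R$ has $(1+o(1))\mu$ edges in $A$.
\item[(b)] For $a\neq b$, only $o(w)$ points $y\in A$ satisfy $\{a,y\}\notin\Gamma'$ or $\{a,y\}\sim\{b,y\}$.
\item[(c)] For $1\neq g\in K$, the set $I_g=\{y\in A\mid y\neq y^g\in A\}$ has size $(1+o(1))n^{2\eta}$, and each point is adjacent in $\Gamma'$ to all but $o(n^{2\eta})$ of its elements.
\end{enumerate}

A \emph{switch} is an ordered pair $(e,e')$ of edges in $A$ from the same orbit in $\mathcal R$. For each such orbit, independently choose a uniformly random switch, and \emph{mark} it with probability $w^{-1/2}$. Let $F_0$ be the graph on $A$ formed by the first edges of the chosen switches.

Let $R\subseteq A$ with $1\leq|R|\leq h_0$. By (b), for all but $o(w)$ points $y\in A$, the pairs joining $y$ to $R$ lie in distinct orbits in $\mathcal R$. Such a point is a common neighbour of $R$ in $F_0$ with probability $(1+o(1))\mu^{-|R|}$, and no other point can be one. The dependency degree is $O(h)$. By \eqref{eq:conc}, with probability $1-o(1)$, every such $R$ has $(1+o(1))\mu^{-|R|}w$ common neighbours, and every vertex meets at most $w^{2/3}$ marked switches. As $\mu^{-h_0}w\geq w^{3/4}$, we may replace $e$ by $e'$ in any set of marked switches without affecting these estimates. It remains to do so in a way that makes every degree divisible by $k-1$.

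For $\phi\colon A\to\mathbb Z_{k-1}$, write $\phi(\{x,y\})=\phi(x)+\phi(y)$, and say that $\phi$ \emph{detects} $(e,e')$ if $\phi(e)\neq\phi(e')$. Suppose that $\phi$ differs from its most frequent value at exactly $s\geq1$ points. There are then at least $sw$ ordered pairs $(a,a')$ with $\phi(a)\neq\phi(a')$. For each, choose $g$ with $a^g=a'$. By (c), there are $b,c\in I_g$ such that $\{a,b,c\}$ is a triangle of $\Gamma'$. Now
\[
2\phi(a)=\phi(\{a,b\})+\phi(\{a,c\})-\phi(\{b,c\}),
\]
and $k-1$ is odd. So $\phi$ detects $(e,e^g)$ for some edge $e$ of this triangle. A switch determines $g$, and $a\in I_g$, so each switch arises from at most $2\mu$ pairs $(a,a')$. An orbit has at most $2\mu^2$ switches, so at least $sw/(4\mu^3)$ orbits contain a detected switch.

The expected number of marked switches detected by $\phi$ is therefore at least $sw^{1/2}/(8\mu^5)\geq2sw^{1/4}$. There are at most $k(kw)^s$ functions $\phi$ with a given $s$. By \eqref{eq:conc}, we may fix our choices so that, in addition, every nonconstant $\phi$ detects at least $sw^{1/4}$ marked switches.

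Finally, obtain $F$ from $F_0$ by making each marked replacement independently with probability $1/2$. With $\zeta=e^{2\pi i/(k-1)}$, the probability that all degrees are divisible by $k-1$ is
\[
(k-1)^{-w}\sum_\phi\mathbb E\,\zeta^{\sum_{e\in F}\phi(e)}.
\]
Each constant $\phi$ contributes $1$ to the sum, since $k-1$ divides $|\mathcal R|$. The other terms have total modulus at most $\sum_{s\geq1}k(kw)^s\cos(\pi/(k-1))^{sw^{1/4}}=o(1)$. So the probability is positive, and Lemma~\ref{lemma:Keevash} applies to some $F$ with $d=1/\mu$. \qed

\section{Proof of Theorem~\ref{theo:examples} (1) and (2)}
Let $q=16$ and $T=\PSU_3(q)=\mathrm{SU}_3(q)$, of order $2^{12}\cdot3\cdot5\cdot17^2\cdot241$. Let $m$ be a large prime such that $m\equiv1\pmod{3\cdot2^{15}}$ and $2$ is not a cube modulo $m$. By Chebotarev's theorem, there are infinitely many such primes. Let $G=T\wr\C_m$ act on the cosets of $D\times\C_m$, where $D$ is the diagonal subgroup of $T^m$. This action is primitive of type SD.

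We write points as tuples $x=(x_1,\ldots,x_{m-1},1)$ and let $o=(1,\ldots,1)$. The group $\C_m$ fixes only $o$. So, for $x\neq o$, the stabiliser of $o$ and $x$ is $X=\C_T(x_1,\ldots,x_{m-1})$, embedded diagonally. Put $C=\C_T(X)$. The fixed points of $X$ form the set $C^{m-1}$. The group $\N_G(X)$ is generated by $\C_m$ and the tuples in $\N_T(X)^m$ whose entries lie in a single coset of $C$. Hence $K=K_X$ is transitive on $C^{m-1}$, and $K_o=\N_T(X)/X\times\C_m$. The edge $\{o,x\}$ is reversed if and only if some $s\in T$ inverts every $x_i$. In that case $s^2\in X$, and the edge is reversed by $(sx_1,\ldots,sx_{m-1},s)$.

Let $U$ be a Sylow $2$-subgroup of $T$, with centre $Z$ of order $q$. Then $\C_T(Z)=UM$, where $M\cong\C_{q+1}$ and $\C_T(M)=M\times\mathrm{SL}_2(q)$. The centraliser $A$ of an element of order $4$ in $U$ is abelian of order $q^2$. From the centralisers of elements of $T$ (see \cite{SF}), we find that $C$ is conjugate to one of
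\[
T,\quad M\times\mathrm{SL}_2(q),\quad UM,\quad A,\quad ZM,\quad Z,\quad M,\quad \C_{17}^2,\quad\C_{255},\quad\C_{241}.
\]
No element of $T$ inverts every element of $C$ unless $C=Z$. This is clear if $C$ is nonabelian. An element of $U\setminus A$ inverts only $2q$ elements of $A$. For the last four groups and for $ZM$, the automorphism groups induced by $\N_T(C)$ are $1$, $\Sym_3$, $\langle a\mapsto a^{-q}\rangle$, $\C_3$ and $\C_{15}$, respectively, and none contains inversion.

We decompose each $\Gamma_X$ into $8$-cliques, in such a way that the stabiliser of each clique induces a semiregular elementary abelian group on it.

\subsection{$C=Z$}
Here $\Gamma_X$ is complete, with vertex set $Z\otimes V$, where $V$ is the permutation module of $\C_m$ over $\FF_2$ modulo the constants. The group $K$ is generated by the translations, by $\C_{15}$ acting on $Z$, and by $\C_m$. The order $f$ of $2$ modulo $m$ is divisible by $3$, and $V$ is a sum of copies of $\FF_{2^f}$ on which $\C_m$ acts by multiplications. So $K$ preserves the structure of an affine space over $\FF_8$, and we take its lines. Since $7\nmid|K|$, line stabilisers act by translations.

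\subsection{Hypotheses (1) and (2) of Theorem~\ref{theo:dec}}
From now on, $C\neq Z$. We have $n=|C|^{m-1}$ and $|K_o|=O(m)$. A nontrivial element of $K_o$ fixes at most $(|C|/2)^{m-1}$ points, which also bounds the number of non-neighbours up to a constant factor. As no element inverts $C$, squaring is not constant on any coset of $C$ in $\N_T(X)$. So an element of $K$ has $O((|C|-1)^m)$ square roots. (A root with nontrivial image in $\C_m$ is determined, up to boundedly many choices, by one coordinate.) This gives (1).

Let $t=(t_1,\ldots,t_m)$ represent an involution of $K$, and let $x\in C^m$. Whether $t$ reverses an edge at the point represented by $x$ depends only on the set of elements $x_it_ix_i^{-1}$, and remains true if this set is enlarged. If it holds for one $x$, then it is forced by at most $|T|$ coordinates of $x$. It thus holds for a proportion at least $|T|^{-|T|}$ of the points. This gives (2).

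\subsection{Divisibility}
The number $|C|^{m-1}-1$ is the sum of the valencies of the graphs $\Gamma_Y$ with $X\leq Y\leq T$. It is divisible by $7$, and also by $8$ if $|C|$ is odd. By induction, the same is true of the valency of $\Gamma_X$. Hence $7$ divides the number of orbits on arcs.

The $2n_0|K_o|$ neighbours of $o$ on free edges form a set that is invariant under permuting $x_1,\ldots,x_{m-1}$ and under inverting any one of them. Each such neighbour has $j\geq1$ entries of order greater than $2$, as otherwise we could take $s=1$. The number with a given $j$ is divisible by $2^j\binom{m-1}j$, and hence by $2^{15}$. Since $|K_o|$ has $2$-part at most $2^{12}$, it follows that $4\mid n_0$. We now consider the numbers $n_\cC$.

If $|C|$ is odd, then $4\nmid|K|$, so $K$ has at most one class $\cC$ of involutions. The valency $(2n_0+n_\cC)|K_o|$ is divisible by $8$, so $4\mid n_\cC$.

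If $C=ZM$, then $s\in X$. This forces every $x_i$ into $Z$, so no edge of $\Gamma_X$ is reversed.

If $C=UM$ or $A$, then $X=Z$ or $A$, respectively. For a reversed edge $\{o,x\}$, the elements $s$ and $sx_i$ lie in $U\setminus X$, as otherwise every $x_i$ would lie in $Z$. Each is therefore $C$-conjugate to all of its multiples by elements of $Z$. So multiplying $x$ by an element of $Z^{m-1}$ gives another edge of $\Gamma_X$ belonging to the same class. Thus $q^{m-1}$ divides $n_\cC|K_o|$, and $4\mid n_\cC$.

Finally, let $C=T$ or $M\times\mathrm{SL}_2(q)$. Here we first remove some cliques. The involutions of $K$ are the images of the involutions $t\in C^m$. The class of $t$ is determined by its support $W\subseteq\{1,\ldots,m\}$, up to rotation. The orbits belonging to $\cC$ correspond to the $K_o$-orbits of those $t\in\cC$ for which $\{o,o^t\}$ is an edge.

Each nontrivial $t_i$ is a transvection. For $\lambda\in\FF_q$, put $t[\lambda]=(1+\lambda(t_i-1))_i$, so that $\lambda\mapsto t[\lambda]$ is a homomorphism from $(\FF_q,+)$ to $C^m$. Call $t$ \emph{suitable} if the $15$ pairs $\{o,o^{t[\lambda]}\}$ with $\lambda\neq0$ are edges in distinct orbits. In that case, let $E$ be a subgroup of order $8$ of $\{t[\lambda]\mid\lambda\in\FF_q\}$. Then $o^E$ is a good clique covering $7$ orbits belonging to $\cC$ and no others, and its stabiliser induces $E$ on it.

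If $\{o,o^t\}$ is an edge, then two entries $t_i,t_j$ do not commute, so $(t_i-1)(t_j-1)$ has nonzero trace. Passing to $t[\lambda]$ multiplies this trace by $\lambda^2$. Hence the $t[\lambda]$ are pairwise nonconjugate under the diagonal copy of $C$.

Suppose that $|W|<m$. No nontrivial rotation fixes $W$. Also, the stabiliser of $o$ and $o^t$ is $\C_T(t_1,\ldots,t_m)$, which is unchanged on passing to $t[\lambda]$. So every $t$ giving an edge is suitable, and the orbits belonging to $\cC$ fall into sets of $15$. We remove $7$ from each set by a clique as above, leaving $8$.

Suppose that $|W|=m$, and choose $t\in\cC$ at random. With probability $1-o(1)$, every involution of $C$ occurs as an entry of $t$, so all $15$ pairs are edges. An element of $K_o$ with nontrivial image in $\C_m$ conjugates $t$ to $t[\lambda]$ for only boundedly many $t$. So $t$ is suitable with probability $1-o(1)$, and it meets any given orbit with probability $o(1)$. Removing at most three cliques makes $n_\cC$ divisible by $4$.

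These removals do not change $n_0$, or the number of orbits on arcs modulo $7$. They leave at least half of the orbits in each class, so (1) and (2) still hold with a smaller $\gamma$. Theorem~\ref{theo:dec} now decomposes what remains of each $\Gamma_X$. This proves Theorem~\ref{theo:examples} (1).

\subsection{Products}
Part (2) follows from the classical product construction below, since a semiregular elementary abelian group of degree $8$ is conjugate to a subgroup of $\AGL_1(8)$.

\begin{lemma}\label{lemma:product}
Let $G$ preserve a linear space on $\Omega$ with lines of prime power size $k$. Suppose that the stabiliser of each line acts on it as a subgroup of $\AGL_1(k)$. Then $G\wr\Sym_l$ preserves a linear space on $\Omega^l$ with lines of size $k$.
\end{lemma}
\begin{proof}
By hypothesis, we can give each line the structure of an affine line over $\FF_k$ in a $G$-invariant way. For distinct $x,y\in\Omega^l$, let $\ell_i$ be the line through $x_i$ and $y_i$, or $\{x_i\}$ if $x_i=y_i$. Join $x$ and $y$ by the line through them in the affine space $\ell_1\times\cdots\times\ell_l$. Any two of its points determine the same sets $\ell_i$, and hence the same line.
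\end{proof}

\section{Proof of Theorem~\ref{theo:examples} (3)}
Let $p$ be a large prime with $p\equiv1\pmod{160}$ and $p\equiv2\pmod{17}$. Let $P=\PSL_2(p)$, and let $Q\cong\Alt_5$ be a maximal subgroup. Its index $m=p(p^2-1)/120$ is divisible by $8$, and $17\nmid|P|$. Put
\[
N=\{x\colon P\to Q\mid x(ub)=x(u)^b\text{ for all }u\in P,\ b\in Q\}\cong Q^m,
\]
and let $P$ act on $N$ by $x^y(u)=x(yu)$. The group $G=N\rtimes P$ acts on $N$, with $N$ acting by right multiplication. It is primitive of type TW \cite[\S4.7]{DM}. Two ordered pairs $(x,z)$ lie in the same $G$-orbit if and only if their \emph{differences} $zx^{-1}$ lie in the same $P$-orbit.

We call the cosets $uQ$ \emph{coordinates}, and fix a representative $u$ of each. The \emph{weight} of $x\in N$ is the number of coordinates at which it is nontrivial.

By Dickson's theorem, a proper subgroup $X$ of $P$ is cyclic, dihedral, $\Alt_4$, $\Sym_4$, $\Alt_5$ or $\C_p\rtimes\C_d$. In particular, $|X|<p^2$. Each coset of $X$ contains $O(p)$ elements of order $2$, $3$ or $5$. This is trivial unless $X=\C_p\rtimes\C_d$. In that case, note that $\N_P(\C_p)$ has $O(p)$ such elements, and that the trace is injective on each coset of $\C_p$ outside $\N_P(\C_p)$. Elements of these orders fix $O(p)$ coordinates, and other nontrivial elements fix none. Consequently,
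\begin{equation}\label{eq:reg}
\parbox{0.85\textwidth}{all but $O(p^2)$ coordinates lie in regular $X$-orbits and, for $y\notin X$, all but $O(p^2)$ coordinates are moved by $y$ into a different $X$-orbit.}
\end{equation}

\subsection{Random lines}
The next lemma supplies the good sets with which we will adjust divisibility.

\begin{lemma}\label{lemma:random}
Let $L\leq G$ have image $\bar L\neq P$ in $P$, and put $M=L\cap N$. Let $\Lambda$ be an $L$-set of size at most $18$ on which $M$ is semiregular. Assume that $M$ is transitive on $\Lambda$ or that all its nontrivial elements have weight at least $m/2$. Let $f\colon\Lambda\to N$ be a uniformly random $L$-equivariant map, assuming that one exists.

Let $\alpha=(b,c)$ be a pair of distinct elements of $\Lambda$. Let $\sigma$ be the weight of $e$ if $c=b^e$ with $e\in M$, and $\sigma=m$ if there is no such $e$. If $\sigma\geq p^{5/2}$, then each of the following has probability at most $\exp(-\Omega(\sigma/|\bar L|))$:
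\begin{enumerate}
\item $f(\alpha)$ lies in a prescribed $G$-orbit on $N\times N$;
\item for some pair $\beta$ of distinct elements, some $g\in G$ maps $f(\alpha)$ to $f(\beta)$ without being an element of $L$ that maps $\alpha$ to $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The restrictions of $f$ to different $\bar L$-orbits of coordinates are independent. At a coordinate $u$ in a regular orbit, the values $f(b)(u)$ are independent and uniform as $b$ runs through representatives of the $M$-orbits, and $f(b^e)(u)=f(b)(u)e(u)$. Let $\delta_\alpha$ be the difference of $f(\alpha)$. Then $\delta_\alpha(u)$ is uniform on $Q$, or on the conjugacy class of $e(u)$ if $c=b^e$. So, at $\sigma-O(p^2)$ coordinates, it takes each value with probability at most $1/12$. These coordinates meet $\Omega(\sigma/|\bar L|)$ orbits. As $\sigma/|\bar L|\geq\sqrt p$, a union bound over $P$ gives (1).

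For (2), we may likewise fix $\beta$ and the image $y\in P$ of $g$, so that $\delta_\alpha^y=\delta_\beta$. Suppose that $y\notin\bar L$. By \eqref{eq:reg}, we can greedily choose $\Omega(\sigma/|\bar L|)$ equations $\delta_\alpha(yu)=\delta_\beta(u)$, with $yu$ a coordinate as above, such that all the $\bar L$-orbits involved are distinct. These equations are independent, and each has probability at most $1/12$.

If $y\in\bar L$, then we move $\alpha$ by an element of $L$ and assume that $g\in N$. If $\beta\in\alpha^M$, then $g$ is the element of $M$ taking $\alpha$ to $\beta$. So suppose that $\beta\notin\alpha^M$ and $\delta_\alpha=\delta_\beta$. This is impossible if $M$ is transitive. Otherwise, at a regular coordinate $u$, there are three cases.
\begin{itemize}
\item The pairs lie in the same $M$-orbit, or join the same two orbits in the same direction. Equality then requires a certain nontrivial element of $M$ to be trivial at $u$.
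\item They join the same two orbits in opposite directions. Equality then prescribes the square of a uniform element of $Q$, which has probability at most $16/60$.
\item One pair involves an orbit that the other does not. Equality then has probability at most $1/12$, provided that $u$ is one of the coordinates described above for that pair.
\end{itemize}
In each case, equality has probability at most $16/60$ at $m/2-O(p^2)$ coordinates. These meet $\Omega(m/|\bar L|)$ orbits, as required.
\end{proof}

Thus, if all pairs in $\Lambda$ have $\sigma\geq m/2$, then with high probability $f$ is injective and $f(\Lambda)$ is good. Moreover, it avoids any $\exp(o(m/|\bar L|))$ given orbits, and the stabilisers of its pairs are those in $L$.

\subsection{Divisibility by $17$}
Every two-point stabiliser is conjugate to a proper subgroup $X$ of $P$. The fixed points of $X$ form the group $N_X=\C_N(X)$, and $K_X=N_X\rtimes\N_P(X)/X$. Since $17\nmid|P|$, the number of orbits on arcs is divisible by $17$ exactly when the valency is. Whenever we choose a good set, we delete the orbits that it covers from the graphs $\Gamma_X$.

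Consider the conjugacy classes of subgroups $X$ with $\gcd(|X|,30)>1$, in order of decreasing $|X|$. Such a group has a subgroup of index $d\in\{2,3,5\}$. Let $\Lambda$ consist of copies of the corresponding coset space, together with two fixed points if $d=2$ and three otherwise, so that $|\Lambda|=18$. Apply Lemma~\ref{lemma:random} with $L=X$. We get a good set that removes $2$ or $6$ orbits on arcs from $\Gamma_X$, and whose other pairs have smaller stabilisers. At most $16$ such sets make the valency of $\Gamma_X$ divisible by $17$. Only $p^{O(1)}$ orbits are covered in total, so we can avoid covering any twice.

Now let $\gcd(|X|,30)=1$. Then $X$ is semiregular on coordinates, so $|N_X|=60^{m/|X|}\equiv1\pmod{17}$, as $60$ has order $8$ modulo $17$. Let $B$ be an image of a chosen set. If $B$ meets $N_X$ in two points, then it is $X$-invariant. Its stabiliser induces on it a group of order dividing $120$, so $B\subseteq N_X$. Hence $N_X\setminus\{1\}$ is the disjoint union of some sets of size $17$ and of the neighbourhoods of $1$ in the graphs $\Gamma_Y$ with $X\leq Y<P$. By downward induction, $\Gamma_X$ has valency divisible by $17$.

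\subsection{Divisibility by $9$}
Fix $X<P$, and put $K=K_X$ and $a=m/|X|$. Then $a=\Omega(p)$ and $|P|=e^{o(a)}$. By \eqref{eq:reg}, $X$ has $a-O(a/p)$ regular orbits on coordinates, each contributing a direct factor $Q$ to $N_X$, and $O(a/p)$ other orbits. In particular, $|N_X|=60^{a+o(a)}$.

Call an involution of $K$ \emph{outer} if it is not in $N_X$. Call an involution of $N_X$ \emph{light} if it has weight at most $p^{5/2}$, and \emph{heavy} otherwise. The sets chosen so far have stabilisers meeting $N$ trivially, so they cover no orbit belonging to a light or heavy class.

We claim that $9\mid n_\cC$ for a heavy class $\cC$. Let $t\in\cC$ and $X\leq Y\leq P$. Suppose that $Y$ fixes an $N_X$-conjugate of $t$. Then $Y\neq P$, and the support of $t$ contains $\Omega(\sqrt p)$ regular $Y$-orbits by \eqref{eq:reg}. On each of these, we may choose any of the $15$ involutions of $Q$. So the number of $N_X$-conjugates of $t$ fixed by $Y$ is divisible by $15^{\Omega(\sqrt p)}$. By M\"obius inversion, the same is true of the number with stabiliser exactly $X$. Summing over the $N_X$-classes in $\cC$ gives $n_\cC|\N_P(X):X|$, and the claim follows.

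There are $e^{o(a)}$ light involutions. There are also $e^{o(a)}$ outer classes. Indeed, an outer involution with image $\tau$ is $N_X$-conjugate to some $z\tau$, where $z$ is trivial on the regular orbits of $\langle X,\tau\rangle$.

We now remove three kinds of good sets, using Lemma~\ref{lemma:random}. In each case, $X$ has index $18$ in $L$ and is normal in it, and $\Lambda=L/X$. The group $L$ contains a subgroup $E\cong\C_3^2$ of $N_X$, constructed as follows. We are given direct factors isomorphic to $Q$ whose supports are disjoint, of equal size, and contain $(1-o(1))m$ coordinates. Divide them into four nearly equal parts, and map $\C_3^2$ into the factors of each part with a different kernel of order $3$. The nontrivial elements of the image $E$ have weight $(3/4-o(1))m$.

\emph{Light classes.} Let $\{1,t\}$ be an edge with $t$ light. Take $E$ in the factors of $N_X$ outside the support of $t$, and let $L=X\times\langle t\rangle\times E$. The random set is $x\langle t,E\rangle$ with $x$ uniform in $N_X$. With probability at least $e^{-o(a)}$, we have $xtx^{-1}=t$. The lemma applies to all pairs other than the cosets of $\langle t\rangle$, with failure probability $e^{-\Omega(a)}$. So some good set covers the orbit of $\{1,t\}$ and $8$ free orbits. In this way, we remove every orbit belonging to a light class.

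\emph{Outer classes.} Let $L_0>X$ be the preimage in $\N_G(X)$ of $\langle t\rangle$, where $t$ is outer. The group $\C_N(L_0)$ has a factor $Q$ for each regular orbit of $L_0$ on coordinates. Take $E$ in these factors and let $L=L_0\times E$. We get a good set covering one orbit belonging to the class of $t$, and $8$ free orbits. At most eight such sets make $n_\cC$ divisible by $9$.

\emph{Free orbits.} Take $E$ in the factors of $N_X$ on the regular $X$-orbits. Choose an involution $t\in N_X$ that inverts $E$ and is nontrivial in each of these factors, and let $L=X\times(E\rtimes\langle t\rangle)$. We get a good set covering $9$ orbits belonging to one heavy class, and $4$ free orbits. At most eight such sets make $n_0$ divisible by $9$.

Only $e^{o(a)}$ orbits are involved, so again none need be covered twice. Each new set is a clique of $\Gamma_X$ and removes $17$ orbits on arcs. Hypothesis (3) of Theorem~\ref{theo:dec} now holds with $k=18$.

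\subsection{The remaining hypotheses}
The point stabilisers of $K$ have order at most $|P|=|N_X|^{o(1)}$. A subgroup $Y$ with $X<Y\leq P$ fixes at most $60^{a/2+o(a)}$ points. This bounds the numbers of fixed points and of non-neighbours, the deleted orbits being negligible.

An element of $Q$ has at most $16$ square roots, so an element of $K$ has at most $16^{a+o(a)}$ square roots in $N_X$. A root with a given image $y\notin X$ is determined by one value on each orbit of $\langle X,y\rangle$, so there are at most $60^{a/2+o(a)}$ other roots. As $16<60^{3/4}$, hypothesis (1) holds with $\gamma=1/4$.

Light involutions no longer reverse any edge. If $t$ is heavy or outer, then only $p^{O(1)}$ orbits belonging to its class have been deleted. Apply Lemma~\ref{lemma:random} with $L/X=\langle t\rangle$ and $\Lambda=L/X$. It shows that $\{x,x^t\}$ is an edge for all but $o(|N_X|)$ points $x$. So hypothesis (2) holds as well.

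All these estimates are uniform in $X$. For large $p$, Theorem~\ref{theo:dec} therefore decomposes what remains of every $\Gamma_X$ into $18$-cliques. Together with the sets already chosen, these give the required linear space. \qed

\section{Questions and examples}
We first assemble the main result.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
A group of type HS or HC contains the left and right regular representations of a direct power of a nonabelian simple group, so Theorem~\ref{theo:hol} excludes it. Affine spaces $\mathrm{AG}_d(3)$ give type HA, and projective spaces $\mathrm{PG}_d(2)$ give type AS. Since $\AGL_1(3)=\Sym_3$, Lemma~\ref{lemma:product} applies to the latter and gives type PA. The other three types occur by Theorem~\ref{theo:examples}.
\end{proof}

Regularity cannot be dropped from Theorem~\ref{theo:main}.

\begin{example}
Let $T=\PSL_2(q)$ with $q\geq4$ even. The centralisers of the nontrivial elements have orders $q-1$, $q$ and $q+1$, and they form a partition of $T$. Their cosets are the lines of a nontrivial linear space on $T$. It is preserved by $T\times T$, which is primitive of type HS.
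\end{example}

Theorem~\ref{theo:hol} also excludes the groups of type SD with socle $T^2$. Our examples of this type have many simple factors, and depend on the choice of $T$.

\begin{question}
For which nonabelian simple groups $T$ and integers $m\geq3$ does a primitive group of type SD with socle $T^m$ preserve a nontrivial regular linear space?
\end{question}

A group of type SD, CD or TW contains an involution without fixed points. The lines that it fixes partition the points, so $k$ is even.

\begin{question}
Which even line sizes occur for each of the types SD, CD and TW? In particular, does $k=4$ occur?
\end{question}

\end{document}
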